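\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ui}{\text{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\text{I}}
\newcommand{\II}{\text{II}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\op}{\text{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eqnref}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Exact transition curve and proof of the scaling parameter for quantum transport through partial barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerically, the weight that a quantum state transmits through a classical partial barrier follows the curve $\Lambda/(1+\Lambda)$. In higher-dimensional systems $\Lambda$ counts the Planck cells of flux within one localization length. We give an analytical theory based on networks of random matrices. For two ergodic regions we obtain the transmitted weight and the eigenstate statistics exactly. The empirical curve is exact for large equal regions with time-reversal symmetry, and it is shifted by a factor of two without this symmetry. For two dynamically localized resonance channels we prove that the transmitted weight equals $\Lambda/(1+\Lambda)$ up to absolute constants and tends to one for large $\Lambda$, uniformly in the length of the channels.
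\end{abstract}

\maketitle

Interference can stop transport that is classically allowed. In chaotic systems this happens in two well-known ways. Dynamical localization halts diffusion after a finite distance \cite{Fis}, and a partial barrier confines a wave packet if the flux across it is too small to be resolved \cite{Bro,Gei,BTU}. Beyond two-dimensional phase spaces both effects act together.

A partial barrier lets a phase-space volume $\Phi$ per time step pass between two chaotic regions \cite{MMP,Mei}. For \textsc{2d} maps Michler \emph{et al.}~\cite{Mic} found that the long-time transmitted weight, relative to its classical value, is close to
\begin{equation}
 w_\infty=\frac{\Lambda}{1+\Lambda},
 \label{eq:curve}
\end{equation}
with $\Lambda=\Phi/h$. They described this by a phenomenological $2\times2$ model and reproduced it numerically with two locally coupled random matrices. St\"ober, B\"acker, and Ketzmerick~\cite{Sto} observed the same curve in a \textsc{4d} map, where the barrier extends along a resonance channel. Their data collapse for $\Lambda=\lambda\Phi_{\text{3D}}/h^2$, with localization length $\lambda$ and flux per length $\Phi_{\text{3D}}$.

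Analytical results exist for related problems. Two coupled billiards were treated by supersymmetry \cite{Tsc}, and two coupled non-Hermitian matrices in Ref.~\cite{Dis}. For a fixed number of Wigner matrices the limits of weak and strong coupling are proved in Ref.~\cite{SYY}, which leaves the transition region open. For a single chain of random matrices, localization and its crossover are now rigorously understood \cite{YY,Dro,Yin,Gho}. A barrier along a resonance channel, however, requires two chains with a second, much weaker coupling between them. To our knowledge neither \eqnref{eq:curve} nor the scaling of Ref.~\cite{Sto} has been derived. Is the curve exact, and when? Does the flux per localization length control transport for arbitrarily long channels?

In this paper we solve the ergodic case exactly and prove the scaling parameter in the localized case. The physical assumption is that locally chaotic dynamics is described by circular random matrices and the flux by an exchange of states. No further approximation is made.

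\emph{Results.}---
Let $\beta=1$ with and $\beta=2$ without time-reversal symmetry, and let $\E$ denote the average.

(i) Consider two ergodic regions with $N_\I,N_\II>n$ states, which exchange an integer number $n=\Phi/h^f\ge1$ of states per step. The number $f$ of degrees of freedom is arbitrary. Then
\begin{equation}
 w_\infty=\frac{N_\I+N_\II}{n}\;\E\,\frac{b_\I b_\II}{b_\I+b_\II},
 \label{eq:exact}
\end{equation}
where the $b_\sigma$ are independent beta variables with parameters $\beta n/2$ and $\beta(N_\sigma-n)/2$. For $N_\I=N_\II\to\infty$ the weight $X$ of an eigenstate in one region has a density $P(X)$, and
\begin{equation}
 P(X)\propto[X(1-X)]^{\beta n/2-1},\qquad
 w_\infty=\frac{\beta n}{1+\beta n}.
 \label{eq:beta}
\end{equation}
Thus \eqnref{eq:curve} is exact for $\beta=1$. It changes if the symmetry is broken or the volumes differ.

(ii) Consider two resonance channels of length $L$ with localization length $\lambda$, which exchange one state per length $s$. Then $\Lambda=\lambda/s$, which is $\lambda\Phi_{\text{3D}}/h^2$ in a \textsc{4d} map. For the network defined below, both values of $\beta$, and all $L\ge\max(s,\lambda)$,
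\begin{align}
 c\,\frac{\Lambda}{1+\Lambda}\le w_\infty&\le C\,\frac{\Lambda}{1+\Lambda},
 \label{eq:twosided}\\
 1-w_\infty&\le C\Lambda^{-1/2}.
 \label{eq:classical}
\end{align}
Here and below $c,C>0$ are absolute constants, whose values may change from line to line. The transition therefore occurs at $\Lambda$ of order one, however large the total flux $L/s$ is. In this case we do not obtain the exact curve. The constants are not optimized, and the exponent in \eqnref{eq:classical} is weaker than \eqnref{eq:curve} suggests.

\emph{Network with a partial barrier.}---
We divide the chaotic sea into cells $u$ with $N_u$ states each. A \emph{mode} is a pair of basis states in two different cells, and each state belongs to at most one mode. One time step is
\begin{equation}
 U=D\,\Pi,\qquad D=\bigoplus_u U_u .
\end{equation}
The permutation $\Pi$ swaps the two states of every mode. The $U_u$ are independent matrices from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble.

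For (i) there are two cells joined by $n$ modes, following the channel coupling model of Ref.~\cite{Mic}. For (ii) each region $\sigma=\I,\II$ is a chain of cells $(x,\sigma)$, $x=1,\dots,L$, similar to Ref.~\cite{IWZ}. Neighboring cells share $m\ge6$ modes, which causes diffusion along the chain. Each cell has $N\ge2m+1$ states. At the \emph{contacts} $x=s,2s,\dots$, with integer $s\ge1$, the cells $(x,\I)$ and $(x,\II)$ share one mode. We show below that an isolated chain has $\lambda=\beta m/2$.

\emph{Quantum dynamics and transmitted weight.}---
Let $U\psi_k=e^{\ui\theta_k}\psi_k$, and let $X_O$ be the fraction of the weight of a state in a set $O$ of cells. The spectrum is almost surely simple, since its discriminant is analytic in $D$ and nonzero for generic diagonal $D$. We average the weight in region II over infinite time, over initial basis states in region I, and over the ensemble. Dividing by the classical value $N_\II/(N_\I+N_\II)$ gives
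\begin{equation}
 w_\infty=\frac{N_\I+N_\II}{N_\I N_\II}\;\E\sum_k X_\I(\psi_k)X_\II(\psi_k).
 \label{eq:w}
\end{equation}

Such sums are evaluated by a form of spectral averaging \cite{SW}. To \emph{open} a set $O$ means to prescribe the amplitudes $v$ on $O$ and to solve the eigenvalue equation at phase $\theta$ in all other cells. Except at finitely many $\theta$ this gives a unique state $\psi[v]=(v,\Psi v)$. The amplitudes returning to $O$ are $(\Pi\psi)_O=S(\theta)v$. Since $\Pi$ and $D$ preserve scalar products,
\begin{equation*}
 S(\theta')^\dagger S(\theta)=1+(1-e^{\ui(\theta-\theta')})\Psi(\theta')^\dagger\Psi(\theta).
\end{equation*}
Hence $S$ is unitary and $\ui S^\dagger\partial_\theta S=\Psi^\dagger\Psi$. For $\beta=1$ it is also symmetric.

An eigenstate occurs whenever an eigenphase $\alpha_j$ of $e^{-\ui\theta}D_OS(\theta)$ passes zero. Its speed is $|\partial_\theta\alpha_j|=1/X_O$. Thus $\sum_kX_O\,\delta(\theta-\theta_k)=\sum_j\delta(\alpha_j(\theta))$. Multiplying $D_O$ by a random phase preserves the ensemble and shifts all $\alpha_j$ without changing the eigenvectors. Averaging over this phase yields
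\begin{equation}
 \E\sum_kX_O F(\theta_k,\psi_k)=\int_0^{2\pi}\!\frac{\diff\theta}{2\pi}\,\E\sum_jF(\theta,\psi[v_j]).
 \label{eq:avg}
\end{equation}
Here $\{v_j\}$ is an orthonormal eigenbasis of $D_OS(\theta)$. The function $F\ge0$ is invariant under rescaling of $\psi$ and may depend on the matrices outside $O$.

For a single cell $u$, the matrix $S^{1/2}U_uS^{1/2}$ is again circular and is independent of all other cells. Therefore
\begin{equation}
 \langle F\rangle_u:=\frac1{N_u}\E\sum_kX_uF
 =\int\!\frac{\diff\theta}{2\pi}\,\E F(\theta,\psi[S^{-1/2}e]),
 \label{eq:cell}
\end{equation}
where $e$ is an independent uniform unit vector, real for $\beta=1$ and complex for $\beta=2$. Almost surely no component of $S^{-1/2}e$ vanishes. An eigenstate that is nonzero in one cell is thus nonzero in its neighbors, and so in all cells.

\emph{Ergodic regions and exact transition curve.}---
Let $P$ project on the $n$ mode states of cell I. An eigenstate carries the same flux $J=\|P\psi\|^2$ in both directions. We set $b_\sigma=J/X_\sigma$.

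When cell I is open, $S$ commutes with $P$. In the average $\langle\cdot\rangle_\I$ we therefore have $b_\I=\|Pe\|^2$, which has the beta distribution stated in (i), with mean $n/N_\I$. The ratio $b_\II$ depends only on $\theta$, $U_\II$, and the direction of $Pe$, so it is independent of $b_\I$. The same holds with I and II interchanged.

The two averages are related by $N_\II\langle F\rangle_\II=N_\I\langle Fb_\I/b_\II\rangle_\I$. Choosing $F=b_\II\,\varphi(b_\II)$ with arbitrary $\varphi\ge0$ gives $N_\II\langle b_\II\varphi\rangle_\II=n\langle\varphi\rangle_\I$. This fixes the missing distribution of $b_\II$, and
\begin{equation}
 \langle F(b_\I,b_\II)\rangle_\I=\frac{N_\II}{n}\,\E\,[\,b_\II F(b_\I,b_\II)\,],
 \label{eq:law}
\end{equation}
with independent beta variables on the right. Inserting $F=X_\II=b_\I/(b_\I+b_\II)$ into \eqnref{eq:w} proves \eqnref{eq:exact}. Note that $1/b_\sigma$ is a dwell time, so this reweighting is akin to known relations between delay times and eigenfunction intensities \cite{OF}, see also Ref.~\cite{BFB}.

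Adding \eqnref{eq:law} and its counterpart with weights $N_\I$ and $N_\II$ shows that a uniformly chosen eigenstate has the product distribution weighted by $b_\I+b_\II$. Now let $N_\sigma\to\infty$ with volume fractions $\mu_\sigma$. Then $\beta N_\sigma b_\sigma/2$ converges, with all moments, to a gamma variable $\gamma_\sigma$ of shape $\beta n/2$. The ratio $y=\gamma_\I/(\gamma_\I+\gamma_\II)$ has the density in \eqnref{eq:beta}. It is independent of $\gamma_\I+\gamma_\II$, whose mean is $\beta n$. Hence
\begin{equation}
 w_\infty=2\,\E\,\frac{y(1-y)}{\mu_\II\,y+\mu_\I(1-y)} .
\end{equation}
For equal volumes $X_\II=y$, and \eqnref{eq:beta} follows. For unequal volumes and $\beta=n=1$ one finds $w_\infty=(\sqrt{\mu_\I}+\sqrt{\mu_\II})^{-2}$.

The same argument gives the localization length of an isolated chain. Let $J_x$ be the flux between cells $x$ and $x+1$. In the average $\langle\cdot\rangle_x$ the ratios $J_{x-1}/X_x$ and $J_x/X_x$ are Dirichlet variables, each with parameter $a=\beta m/2$. They are independent of $X_{x'}/J_{x-1}$ for $x'<x$. Passing to $\langle\cdot\rangle_{x'}$ multiplies the density by $X_{x'}/X_x$, which raises the first parameter by one. Thus $\langle\ln(J_x/J_{x-1})\rangle_{x'}=\partial_a\ln[\Gamma(a)/\Gamma(a+1)]=-1/a$, so that $\lambda=\beta m/2$.

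\emph{Local mixing and conductance.}---
The two coupled chains contain loops, so the preceding argument no longer applies. Instead we bound $w_\infty$ by a local conductance. In the following $\|\cdot\|$ is the Hilbert--Schmidt norm.

We open the cells $u=(x,\I)$ and $u'=(x,\II)$. By the polar decomposition \cite{Bee},
\begin{equation}
 S=\begin{pmatrix}-r&t\\t&r\end{pmatrix},\quad t=\sqrt T,\quad r=\sqrt{1-T},
 \label{eq:polar}
\end{equation}
up to unitary factors that can be absorbed into $U_u$ and $U_{u'}$. The diagonal matrix $T$ contains the transmission eigenvalues, and $g=\tr T$ is the conductance between the two cells. Closing $u'$ with its circular matrix $V$ gives $\psi_{u'}=\cG t\psi_u$, where $\cG=(V^{-1}-r)^{-1}$. The return matrix $-r+t\cG t$ is unitary. Therefore $\|t\cG t\|_\op\le2$ and
\begin{equation}
 Y:=\|t\cG t\|^2=g+2\re\eta,\qquad\eta=\tr(A\cG),
 \label{eq:Y}
\end{equation}
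with $A=rT$. Since $\cG=V+VrV+\dots$ contains only positive powers of $V$, we have $\E\eta=\E\eta^2=0$.

Second moments of $\cG$ are known as multiple integrals \cite{VWZ,FSS}. We need a bound that is uniform in $T$ and $N$, namely
\begin{equation}
 \E|\eta|^2\le13 .
 \label{eq:eta}
\end{equation}
By continuity it suffices to prove it for $T>0$. Put $G=(1-rV)^{-1}=1+r\cG$. From $GTG^\dagger=G+G^\dagger-1$, and its analogue for $(1-Vr)^{-1}$, we get
\begin{equation*}
 \tau:=\|Gt\|^2=\|t\cG\|^2=2\re\tr G-N,\qquad\E\tau=N .
\end{equation*}
For Hermitian $Z$ the ensemble is invariant under $V\to Ve^{\ui\epsilon Z}$ if $\beta=2$, and under $V\to e^{\ui\epsilon Z^T}Ve^{\ui\epsilon Z}$ if $\beta=1$. The derivative of $\cG$ is $\ui\cG ZG$, plus its transpose if $\beta=1$. The derivative of $\tr(ZA\cG)\,\bar\eta$ has zero mean. Summing this over an orthonormal basis of matrices $Z$ gives
\begin{equation*}
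 \E\big[|\eta|^2\tr G+\delta_{\beta1}\,\bar\eta\tr(GA\cG)\big]
 =\frac2\beta\,\E\tr(A\cG\cG^\dagger AG^\dagger).
\end{equation*}
Here $|\tr(GA\cG)|\le\tau$. The last trace is at most $\tau\|tGt\|_\op\le3\tau$ in modulus, because $tGt=T+rt\cG t$. Taking real parts yields $\frac12\E|\eta|^2(N+\tau)\le\E\tau|\eta|+6N$. With $|\eta|\le(|\eta|^2+1)/2$ this proves \eqnref{eq:eta}.

We now view the flux $J=\|t\psi_{u'}\|^2$ from both cells. For $v=S^{-1/2}e$ in \eqnref{eq:cell}, and Hermitian $W$ independent of $e$,
\begin{equation*}
 \E\,v^\dagger Wv=\frac{\tr W}N,\quad
 \E(v^\dagger Wv)^2\le\frac{(\tr W)^2+2\tr W^2}{N^2}.
\end{equation*}
Seen from $u'$, the ratio $J/X_{u'}$ has this form with $\tr W=g$ and $\tr W^2\le g$. Seen from $u$, the ratio $J/X_u$ has it with $\tr W=Y$ and $\tr W^2\le4Y$. Equations~(\ref{eq:Y}) and (\ref{eq:eta}) give $\E Y=g$ and $\E Y^2\le g^2+26$. For $j=NJ/g$, at fixed $\theta$ and fixed remaining cells, we obtain $\langle j/X_{u'}\rangle_{u'}=1$ and
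\begin{equation*}
 \Big\langle\frac{j^2}{X_u^2}\Big\rangle_{\!u}+\Big\langle\frac{j^2}{X_{u'}^2}\Big\rangle_{\!u'}\le\frac2{\omega(g)},\quad
 \omega(g)=\frac{g^2}{g^2+5g+13}.
\end{equation*}

The function $H(a,b)=ab/(a+b)$ satisfies $H\ge2z-z^2(1/a+1/b)$ for every $z$. We choose $z=\omega(g)j/2$, and $z=0$ if $g=0$. This gives $\E\sum_kH(X_u,X_{u'})\ge\frac N2\E\,\omega(g)$, where the integral over $\theta$ is omitted since the distribution of $g$ does not depend on $\theta$. Moreover, $H$ is concave and homogeneous, so $X_\I X_\II=H(X_\I,X_\II)\ge\sum_xH(X_{x,\I},X_{x,\II})$. Equation~(\ref{eq:w}) then yields
\begin{equation}
 w_\infty\ge\frac1L\sum_{x=1}^L\E\,\omega(g_x),
 \label{eq:local}
\end{equation}
where $g_x$ is the conductance between $(x,\I)$ and $(x,\II)$.

\emph{Conductance along the resonance channel.}---
The parts of the network to the left and right of $x$ act in parallel. Thus $g_x=g_x^-+g_x^+$, plus one if $x$ is a contact, and $g_x^-$ and $g_x^+$ are independent. Moving from $x$ to $x+1$ closes two cells, one after the other. Each such step joins a conductor with transmission eigenvalues $T_a$ and conductance $g$ in series with one cell.

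The states of this cell that belong to no mode can be eliminated. By invariance this leaves a circular matrix $V$ of size at most $2m+1$. We define $\cG$ as before, with $r=0$ on the $m$ onward modes. The reflection matrix at the far end of the conductor becomes $-r+t\cG t$, so the new conductance is
\begin{equation}
 g'=g+\xi-Y,
\end{equation}
with $\xi=2\re\sum_ar_aT_a\cG_{aa}$ and $Y=\sum_{a,b}T_aT_b|\cG_{ab}|^2$. The sums exclude the onward modes, and $\E\xi=0$. We claim that
\begin{equation}
 \frac1{3m}\le\E|\cG_{ab}|^2\le\frac Cm .
 \label{eq:entry}
\end{equation}
Terms of different degree in $V$ are orthogonal. Hence $\E|\cG_{ab}|^2\ge\E|V_{ab}|^2\ge1/(2m+2)$, which gives the lower bound.

For the upper bound let $Q$ be the block of $\cG$ on $\{a,b\}$, of size $k\le2$, after setting $r_a=r_b=0$. Restoring $r_a$ and $r_b$ turns it into $(1-Qr)^{-1}Q$, so that
\begin{equation*}
 |\cG_{ab}|^2\le\|Q\|_\op^2/(1-\|Q\|_\op)^2 .
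\end{equation*}
The right side is convex in $Q$. Now $Q$ is a corner of a contraction of size $m+k$, namely the block that includes the onward modes. Its distribution has the invariance of the circular ensemble. Every (symmetric) contraction is the mean of two (symmetric) unitary matrices. The average is therefore at most that for the corner of a circular matrix of size $m+k$. In this case the eigenvalues $\rho_i$ of $Q^\dagger Q$ have a density proportional to \cite{Bee}
\begin{equation*}
 \prod_{i<j}|\rho_i-\rho_j|^\beta\prod_i(1-\rho_i)^{\beta(m-k+1)/2-1}.
\end{equation*}
The average converges for $m\ge6$, and rescaling $\rho_i$ by $m$ shows that it is at most $C/m$. This proves \eqnref{eq:entry}.

The lower bound gives $\E g'\le\E g-(\E g)^2/(3m)$, and thus a one-sided Ohm's law,
\begin{equation}
 \frac1{\E g'}\ge\frac1{\E g}+\frac1{3m}.
 \label{eq:ohm}
\end{equation}
Between two contacts $1/\E g$ rises by at least $2s/(3m)$, and at a contact $\E g$ rises by one. By induction
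\begin{equation}
 \E g\le1+\sqrt{3m/(2s)}\le C(1+\sqrt\Lambda)
 \label{eq:mean}
\end{equation}
at every step.

The upper bound gives $\E Y\le Cg^2/m$ and $\E\xi^2\le Cg^2/m$ for a fixed conductor. This limits the loss $\Delta=Y-\xi\le g$. Since $(e^z-1-z)/z^2$ is increasing, we have for $\kappa,g>0$
\begin{equation*}
 e^{-\kappa g'}\le e^{-\kappa g}(1+\kappa\Delta)+\Delta^2/g^2 .
\end{equation*}
Furthermore $\Delta^2=Y\Delta-\xi\Delta$ implies $\Delta^2\le2gY+\xi^2$. Using $\kappa e^{-\kappa g}\le1/g$ and \eqnref{eq:mean}, we find
\begin{equation}
 \E e^{-\kappa g'}\le\E e^{-\kappa g}+C(1+\sqrt\Lambda)/m .
 \label{eq:laplace}
\end{equation}
In contrast, each contact multiplies $\E e^{-\kappa g}$ by $e^{-\kappa}$.

\emph{Mimicking classical transport.}---
For \eqnref{eq:classical} we may assume $\Lambda\ge1$. The $2s$ steps between two contacts then add at most $C\Lambda^{-1/2}$ in \eqnref{eq:laplace}. If $x$ has at least $\sqrt\Lambda$ contacts on each side, a geometric sum gives
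\begin{equation*}
 \E e^{-\kappa g_x^\pm}\le e^{-\kappa\sqrt\Lambda}+\frac{C\Lambda^{-1/2}}{1-e^{-\kappa}}\le\frac{C}{\sqrt\Lambda}\Big(1+\frac1\kappa\Big).
\end{equation*}
Since $1-\omega(g)\le5/(1+g)$ and the two sides are independent,
\begin{equation*}
 1-\E\omega(g_x)\le5\!\int_0^\infty\!\!\diff\kappa\,e^{-\kappa}\,\E e^{-\kappa g_x^-}\,\E e^{-\kappa g_x^+}\le\frac C{\sqrt\Lambda}.
\end{equation*}
Here the integrand is bounded by one for $\kappa<\Lambda^{-1/2}$. The remaining positions form a fraction of at most $Cs\sqrt\Lambda/L\le C\Lambda^{-1/2}$. With \eqnref{eq:local} this proves \eqnref{eq:classical}.

In particular $w_\infty\ge1/2$ above an absolute value $\Lambda_0$. For $\Lambda\le\Lambda_0$ we use \eqnref{eq:laplace} with $\kappa=1$. At a contact $\E e^{-g}\le e^{-1}$. Hence $\E e^{-g_x}\le1/2$ up to a distance $\epsilon m$ to its left, with an absolute $\epsilon>0$. At these positions $g_x>1/4$ with probability at least $1/3$, so $\E\omega(g_x)\ge c$. They form a fraction of at least $\min(\epsilon m,s)/(2s)\ge c\Lambda$. Equation~(\ref{eq:local}) now gives the lower bound in \eqnref{eq:twosided}.

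\emph{Dynamical localization and quantum suppression.}---
As $w_\infty\le1$, it remains to show $w_\infty\le C\Lambda$. For this one has to control resonances with states arbitrarily far along the channel. We use the fractional moment method \cite{AM,ASFH}, with \eqnref{eq:ohm} as the only input on decay.

We need the following version of a lemma in Ref.~\cite{AENSS}. For a contraction $M$, matrices $a,b$, and a uniform phase $z$,
\begin{equation}
 \E\|a(1-zM)^{-1}b\|^{1/2}\le5\,(\|a\|\,\|b\|)^{1/2}.
 \label{eq:weak}
\end{equation}
To prove it, rescale so that $\|a\|=\|b\|$. Put $p=(a^\dagger,b)$ and $R(z)=p^\dagger(1-zM)^{-1}p$, which contains the matrix in \eqnref{eq:weak} as a block. For $|z|<1$ we have $R+R^\dagger\ge0$. Thus for $\nu>0$ the function $\ln|\det(1+R/\nu)|^2$ is harmonic and at least $\ln(1+\|R\|^2/\nu^2)$. Its value at $z=0$ is at most $4\|a\|\|b\|/\nu$. By the mean value property and Fatou's lemma, $\|R\|>\nu$ has probability at most $6\|a\|\|b\|/\nu$ on the unit circle. Integration over $\nu$ gives \eqnref{eq:weak}.

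Set $\ell=3\cdot40^4m$. We may assume $s\ge20\ell$, since otherwise $\Lambda\ge c$. We divide both chains into consecutive intervals of $\ell$ cells, the last possibly shorter. Let $B$ be an interval in I and $B'$ one in II, at distance $d$ in the network. We claim that
\begin{equation}
 \E\sum_kX_BX_{B'}\le CN\ell\;2^{-d/(3\ell)}.
 \label{eq:corr}
\end{equation}
For $d<20\ell$ this follows from $\sum_kX_B\le N\ell$.

For $d\ge20\ell$ we select disjoint sets of cells, called \emph{terminals}. They are $B$, $B'$, and the pair of cells at each contact. If $B$ or $B'$ overlaps such a pair, or is separated from it by fewer than $\ell$ cells, we enlarge it to include the pair and the cells in between. This only increases the left side of \eqnref{eq:corr}. Finally we insert single-cell terminals so that neighboring terminals are joined by \emph{wires} of between $\ell$ and $2\ell$ cells. Pieces at the ends of the chains merely reflect. Each terminal has at most $2\ell+1$ cells and at most four wires. The transmission matrices $t_e$ of different wires $e$ are independent. By \eqnref{eq:ohm}, $\E\|t_e\|^2\le3m/\ell$, so that $\E\|t_e\|^{1/2}\le1/40$.

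Let $S^O_{B'B}$ be the transmission from $B$ to $B'$ when a set $O$ of terminals, including these two, is open. A wave leaving $B$ first reaches some terminal $K$. Splitting its path at the last visit to $K$ gives
\begin{equation}
 S^O_{B'B}=\sum_{e:B\to B'}t_e+\sum_{e:B\to K\notin O}S^{O\cup K}_{B'K}\,\cG_K\,t_e .
 \label{eq:path}
\end{equation}
Here $\cG_K=(1-D_KS^{O\cup K}_{KK})^{-1}D_K$, with $e^{-\ui\theta}$ absorbed into $D_K$. In each term only $\cG_K$ depends on the common phase of $D_K$, so \eqnref{eq:weak} applies.

We iterate \eqnref{eq:path} at fixed wires. This bounds the phase average of $\|S^{B\cup B'}_{B'B}\|^{1/2}$ by a sum over self-avoiding paths from $B$ to $B'$, with a factor $5\|t_e\|^{1/2}$ for each wire. There are at most $4^k$ paths with $k$ wires. Each contributes at most $8^{-k}$ on average, and $k\ge d/(3\ell)-2$. Therefore
\begin{equation}
 \E\|S^{B\cup B'}_{B'B}\|^{1/2}\le8\cdot2^{-d/(3\ell)}.
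 \label{eq:decay}
\end{equation}

To return to eigenstates we use $X_{B'}\le(X_{B'}/X_B)^{1/4}$ and \eqnref{eq:avg} with $O=B$. For the state $\psi[v_j]$ one has $X_{B'}/X_B=\|\cG_{B'}S^{B\cup B'}_{B'B}v_j\|^2$. H\"older's inequality for the sum over $j$, followed by \eqnref{eq:weak} with $a=1$, gives
\begin{align*}
 \E\sum_kX_BX_{B'}&\le N_B^{3/4}\,\E\|\cG_{B'}S^{B\cup B'}_{B'B}\|^{1/2}\\
 &\le5N_B^{3/4}N_{B'}^{1/4}\,\E\|S^{B\cup B'}_{B'B}\|^{1/2}.
\end{align*}
The dimensions obey $N_B,N_{B'}\le3N\ell$. With \eqnref{eq:decay} this proves \eqnref{eq:corr}.

A shortest path from $B$ to $B'$ crosses some contact, and $d$ is at least the sum of the distances of $B$ and $B'$ from it. Summing $2^{-d/(3\ell)}$ over all pairs thus gives at most a constant for each of the $\lfloor L/s\rfloor$ contacts. By \eqnref{eq:w},
\begin{equation}
 w_\infty\le\frac2{NL}\,CN\ell\,\frac Ls\le C\Lambda ,
\end{equation}
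which completes the proof of \eqnref{eq:twosided}.

\emph{Summary and Outlook.}---
For ergodic regions the empirical transition curve follows from the exact formula~(\ref{eq:exact}), which also gives its dependence on symmetry, volume ratio, and matrix size. The shift by a factor of two and the eigenstate distribution in \eqnref{eq:beta} are predictions that can be tested in quantum maps. For dynamically localized regions, Eqs.~(\ref{eq:twosided}) and (\ref{eq:classical}) prove that the parameter proposed in Ref.~\cite{Sto} governs the transition, with bounds independent of the channel length and of the number of states per cell.

These results concern random-matrix networks with fully transmitting modes. Their application to a specific map rests on the usual universality of chaotic dynamics. It remains open whether the exponent in \eqnref{eq:classical} can be improved to one, and whether \eqnref{eq:curve} is exact in the localized case. The derivation of \eqnref{eq:local} does not use the one-dimensional geometry. It therefore offers a route to systems with $f\ge3$, where diffusion along the barrier can proceed in several directions.

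\end{document}
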